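\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\cm}{\mathrm{cm}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
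\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Duality of ideal class groups]{Duality of ideal class groups along $p$-adic Lie extensions of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Along a $\Z_p^d$-extension of a number field, the Pontryagin dual of the direct limit of the $p$-class groups is pseudo-isomorphic to their inverse limit.
We extend this duality to $p$-adic Lie extensions of any dimension that are solvable or satisfy a $\mu=0$ hypothesis, under a condition on the decomposition groups above $p$.
Granting the algebraic independence of $p$-adic logarithms, a proof of which was recently announced, we obtain three further results: an affirmative answer to Venjakob's question for all nilpotent extensions satisfying his local hypothesis, a control theorem for the Iwasawa module itself, and a duality for logarithmic class groups that needs no local condition.
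\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime number $p$ and a number field $K$.
Let $K_\infty/K$ be a $p$-adic Lie extension.
By this we mean a Galois extension, ramified at only finitely many primes, whose Galois group $G$ is a $p$-adic Lie group of dimension $d\ge 1$.
Set $\Lambda=\Z_p[[G]]$.
The $p$-parts $A_{K'}$ of the ideal class groups of the intermediate number fields have two limits,
\[
X=\varprojlim_{K'}A_{K'},\qquad A=\varinjlim_{K'}A_{K'}.
\]
We regard $X$ as a left $\Lambda$-module and the Pontryagin dual $A^\vee$ as a right $\Lambda$-module.

When $G\simeq\Z_p^d$, the modules $A^\vee$ and $X$ are pseudo-isomorphic.
This is due to Iwasawa \cite{Iwa73} for $d=1$ and, after work of Nekov\'a\v{r} \cite{Nek06} and Vauclair \cite{Vau09}, to Lai--Tan \cite{LT21} in general.
Kataoka \cite[Theorem 1.6]{Kat26} gave a short proof by constructing a module $Y$ whose coinvariants describe all the groups $A_{K'}$.
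His construction works for every $G$, but his deduction of the duality uses the commutativity of $\Lambda$ throughout.

For general $G$, the module to compare with $A^\vee$ is $E^1(X)=\Ext^1_\Lambda(X,\Lambda)$.
Venjakob \cite[Question 4.17]{Ven03} asked whether the two are pseudo-isomorphic, at least when the decomposition groups of the $p$-adic and ramified primes have dimension $\ge2$.
In this paper we prove this duality for large classes of extensions, with no bound on $d$.

Some of our results use the following statement.
\begin{itemize}
\item[(Log)] If the $p$-adic logarithms of nonzero algebraic numbers $\alpha_1,\dots,\alpha_m\in\Qb_p$ are linearly independent over $\Q$, then they are algebraically independent.
\end{itemize}
Here $\log_pp=0$.
It is well known that (Log) implies the conjectures of Leopoldt and Gross--Kuz'min (cf.~\cite{Jau85}).
A proof of (Log) was announced in 2026; see the account in \cite{Acc1}, and \cite[Section 2]{Acc2}, where the announcement of Leopoldt's conjecture is credited to OpenAI.
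We know that work only through these accounts.
We therefore carry (Log) as an explicit hypothesis wherever it is used.

\subsection{Duality of ideal class groups}\label{ss:intro_dual}

Let $I_v\subset D_v\subset G$ be inertia and decomposition groups at a prime $v$ of $K$, and let $\fd_v\subset\fg$ be the Lie algebras of $D_v\subset G$.
Let $S$ be the set of primes $v$ for which $I_v$ is infinite.
We write $M\sim N$ if $M$ and $N$ are isomorphic modulo pseudo-null modules.
We consider the following global condition.
\begin{itemize}
\item[(G)] Either $\fg$ is solvable, or there is a closed normal subgroup $H$ with $G/H\simeq\Z_p$ such that $X/X[p^\infty]$ is finitely generated over $\Z_p[[H]]$.
\end{itemize}
The second alternative holds if $K_\infty$ contains the cyclotomic $\Z_p$-extension $K^\cyc$, the group $G$ is pro-$p$, and Iwasawa's $\mu$-invariant of $K^\cyc/K$ vanishes (cf.~\cite{HS05}).

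Our main theorem, proved in Section \ref{sec:dual}, is the following.

\begin{thm}\label{thm:main}
Assume {\rm(G)}.
For a $p$-adic prime $v\in S$, consider the conditions
\begin{itemize}
\item[(a)] $\dim\fd_v=1$ and $G$ acts trivially on $\fd_v$;
\item[(b)] $\dim\fd_v\ge2$ and $\fd_v$ contains a nonzero ideal of $\fg$;
\item[(c)] the image of $\fd_v$ in the largest nilpotent quotient of $\fg$ has dimension $\ge 2$.
\end{itemize}
Suppose that one of the following holds.
\begin{itemize}
\item[(1)] Every $p$-adic $v\in S$ satisfies {\rm(a)} or {\rm(b)}.
\item[(2)] Every $p$-adic $v\in S$ satisfies {\rm(a)}, {\rm(b)} or {\rm(c)}, and {\rm(Log)} holds.
\end{itemize}
Then $A^\vee$ and $X$ are finitely generated torsion $\Lambda$-modules, and
\[
A^\vee\sim E^1(X).
\]
If no prime satisfies {\rm(a)}, there is a canonical injection $A^\vee\hookrightarrow E^1(X)$ with pseudo-null cokernel.
\end{thm}

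\begin{cor}\label{cor:main}
Under the hypotheses of Theorem \ref{thm:main}, the module $X$ is pseudo-null if and only if $A=0$.
\end{cor}

Nothing is required of the primes not above $p$.
The theorem covers the following extensions, the first three without (Log).
\begin{itemize}
\item All $\Z_p^d$-extensions. This recovers \cite[Theorem 1.6 and Corollary 1.7]{Kat26}.
\item All Kummer extensions $K(\mu_{p^\infty},a_1^{1/p^\infty},\dots,a_r^{1/p^\infty})$. Indeed, if $d\ge2$, then $\fd_v$ meets $[\fg,\fg]$ nontrivially for $v\mid p$, and every subspace of $[\fg,\fg]$ is an ideal. Lim \cite{Lim24} proved the analogue for higher even $K$-groups over such extensions.
\item All pro-$p$ extensions $K_\infty\supset K^\cyc$ of an abelian field $K$ that have finitely many primes above $p$. Here $\fg$ is arbitrary, and (G) holds by the Ferrero--Washington theorem.
\item All extensions with $\fg$ nilpotent that satisfy Venjakob's hypothesis.
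\item All extensions satisfying (G) that contain the $\Z_p^2$-extension of an imaginary quadratic subfield of $K$. In that $\Z_p^2$-extension the $p$-adic primes are finitely decomposed, so (c) holds.
\end{itemize}

The proof starts from Kataoka's identification of $A^\vee$ with a submodule $\fF(Y)$ of $E^1(Y)$.
This submodule consists of the extension classes that die in every Artin representation of $G$.
We show that the representations in which the relevant classes survive factor through finitely many quotients of $G$ of smaller dimension, and that such representations can be dealt with modulo pseudo-null modules.
In case (c) the classes are killed by lifting them to a unipotent deformation of the representation.

\subsection{Coinvariants of the Iwasawa module}\label{ss:intro_control}

The module $Y$ is needed in \cite{Kat26} partly because the coinvariants $X_U$ under open subgroups $U$ are often infinite.
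The next theorem, proved in Section \ref{sec:control}, shows that their infinite part involves only representations of quotients of smaller dimension.
It is the arithmetic input for Theorem \ref{thm:main}(2), and it needs neither (G) nor a local condition.
Let $\Q^\cm$ be the compositum of all CM fields.

\begin{thm}\label{thm:control}
Assume {\rm(Log)}.
Suppose that $G$ is a uniform pro-$p$ group and $K_\infty\not\subset K\Q^\cm$.
Then there are infinite closed normal subgroups $C_1,\dots,C_s$ of $G$ such that, for every open normal subgroup $U$, each irreducible constituent of $X_U\otimes\Qb_p$ is trivial on some $C_i$.
In particular, $\rank_{\Z_p}X_U$ is bounded if $\fg$ is simple.
\end{thm}

\subsection{Logarithmic class groups}\label{ss:intro_log}

For a number field $F$, let $F^{\rm lc}$ be its maximal abelian pro-$p$ extension in which every place of $F^\cyc$ splits completely.
Then $\wt A_F=\Gal(F^{\rm lc}/F^\cyc)$ is Jaulent's logarithmic class group \cite{Jau94}.
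The Gross--Kuz'min conjecture says that it is finite, that is, equal to the torsion subgroup of $\Gal(F^{\rm lc}/F)$.
In that case we set $\wt A=\varinjlim_{K'}\wt A_{K'}$ with respect to the transfer maps.
Let $X'$ be the quotient of $X$ by the decomposition groups of the $p$-adic primes.
In Section \ref{sec:log} we show that, for this variant, no condition on decomposition groups is needed.

\begin{thm}\label{thm:log}
Suppose that $K_\infty\supset K^\cyc$ and that {\rm(G)} holds, with $H=\Gal(K_\infty/K^\cyc)$ if $\fg$ is not solvable.
Assume the Gross--Kuz'min conjecture for the intermediate number fields {\rm(}a consequence of {\rm(Log))}.
Then there is a canonical pseudo-isomorphism $\wt A^\vee\to E^1(X')$.
If $d\ne2$, it is injective, and $X'$ is pseudo-null if and only if $\wt A=0$.
\end{thm}

\subsection{Limits of the duality}\label{ss:intro_limit}

For ideal class groups, some local condition is necessary.
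Section \ref{sec:eg} shows that the requirement in (a) that $G$ act trivially cannot be dropped.

\begin{prop}\label{prop:eg}
For $p=3$ there is a $p$-adic Lie extension $K_\infty/\Q$ with $G\simeq(\Z_3\rtimes\Z_3)\times\Z/2\Z$ and $\dim\fd_3=1$ such that $A^\vee\not\sim E^1(X)$.
\end{prop}

We do not settle Venjakob's question completely.
We do not treat $p$-adic primes with $\dim\fd_v\ge2$ that satisfy neither (b) nor (c), and we cannot remove (G).

\section{The functors $E^1$ and $\fF$}\label{sec:functors}

In this section $G$ is any compact $p$-adic Lie group, and $M,N$ denote finitely generated $\Lambda$-modules.

\subsection{Preliminaries on the Iwasawa algebra}

Set $E^i(M)=\Ext^i_\Lambda(M,\Lambda)$.
The module $M$ is torsion if $E^0(M)=0$, and pseudo-null if also $E^1(M)=0$.
We use the following facts freely; see \cite{Jan89}, \cite{Ven02} and \cite[Section 2]{Ven03}.
\begin{itemize}
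\item $E^i(M)$ does not change when $G$ is replaced by an open subgroup.
\item Pseudo-null modules form a Serre subcategory, and $E^2(M)$ is pseudo-null.
Modulo pseudo-null modules, torsion modules have finite length and $E^1$ is an exact duality on them.
\item If $M$ is torsion, then $E^1(M)$ is torsion and has no nonzero pseudo-null submodule.
\item For a closed subgroup $H$, we have $E^i(\Z_p[[G/H]])=0$ unless $i=\dim H$.
If $C$ is closed, normal and one-dimensional, then finitely generated torsion $\Z_p[[G/C]]$-modules are pseudo-null over $\Lambda$.
\end{itemize}
We also need Harris's theorem (\cite{Har00}, \cite[Theorem 2.1]{BLLS14}): along a suitable cofinal sequence of open normal subgroups $U$,
\begin{equation}\label{eq:Harris}
\rank_{\Z_p}M_U=\rank_\Lambda(M)\,[G:U]+o([G:U]).
\end{equation}

Every $G$ has an open normal uniform subgroup.
If $G$ is uniform, we write $G=\exp(L)$ with $L\subset\fg$ a powerful Lie lattice.
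For an ideal $\fc$ of $\fg$, the group $\exp(L\cap\fc)$ is then uniform and normal, with uniform quotient \cite[Chapters 4 and 9]{DDMS99}.

\subsection{The functor $\fF$}

Let $(-)_\fin$ denote the $\Z_p$-torsion submodule.
Following \cite{Kat26}, we set
\[
\fF(M)=\Bigl(\varinjlim_U(M_U)_\fin\Bigr)^\vee,
\]
where $U$ runs over the open normal subgroups and the transition maps are given by norm elements.

A representation will mean a finite-dimensional continuous representation over $\Qb_p$.
It is an Artin representation if its image is finite.
For a representation $W$, an element $w\in W$ and a class $\xi\in E^1(M)$, we write $\xi w\in\Ext^1_\Lambda(M,W)$ for the push-out of $\xi$ along $\Lambda\to W$, $1\mapsto w$.
Note that $(\xi\lambda)w=\xi(\lambda w)$ for $\lambda\in\Lambda$.

\begin{lem}\label{lem:F}
The module $\fF(M)$ is naturally identified with the set of $\xi\in E^1(M)$ such that $\xi w=0$ for all irreducible Artin representations $V$ and all $w\in V$.
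\end{lem}

\begin{proof}
The universal coefficient theorem gives exact sequences
\[
0\to((M_U)_\fin)^\vee\to\Ext^1_\Lambda(M,\Z_p[G/U])\to\Hom(H_1(U,M),\Z_p)\to0.
\]
Their inverse limit is Jannsen's sequence \cite[Theorem 2.1]{Jan89}, which begins with $\fF(M)\hookrightarrow E^1(M)$.
The left term is finite and the right term is torsion-free.
Hence $\xi\in\fF(M)$ if and only if $\xi$ dies in $\Ext^1_\Lambda(M,\Qb_p[G/U])$ for every $U$.
Now decompose $\Qb_p[G/U]$ into irreducible representations.
\end{proof}

\begin{lem}\label{lem:upper}
Let $M$ be torsion.
Let $J\subset M$ be a quotient of a finite direct sum $P$ of modules $\Z_p[[G/H]]$ with $H$ infinite.
Then $\fF(M)\subset E^1(M/J)$ inside $E^1(M)$.
\end{lem}

\begin{proof}
Since $E^1$ is left exact on torsion modules, $E^1(M/J)$ is the kernel of $E^1(M)\to E^1(P)$.
This map sends $\fF(M)$ into $\fF(P)$, which is zero because every $P_U$ is free over $\Z_p$.
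\end{proof}

\begin{lem}\label{lem:dimone}
Let $G$ be uniform, $C\simeq\Z_p$ a closed normal subgroup, and $M$ a torsion module.
If $M_C$ is torsion over $\ol\Lambda=\Z_p[[G/C]]$, then $E^1(M)_C$ is pseudo-null.
\end{lem}

\begin{proof}
Let $c$ generate $C$.
Right multiplication by $c-1$ gives an exact sequence $0\to\Lambda\to\Lambda\to\ol\Lambda\to0$, so $E^1(M)_C$ embeds in $\Ext^1_\Lambda(M,\ol\Lambda)$.
Take a finite free resolution $F_\bullet$ of $M$.
The complex $(F_\bullet)_C$ has Euler characteristic zero, and its only homology groups are $M_C$ and $H_1(C,M)$.
Hence both are $\ol\Lambda$-torsion.
The $\ol\Lambda$-dual complex then has torsion cohomology as well, and its $H^1$ is $\Ext^1_\Lambda(M,\ol\Lambda)$.
\end{proof}

\subsection{A vanishing criterion}

Condition (G) enters only through the next lemma.
Its solvable case is a form of the Nakayama lemma of Balister--Howson \cite{BH97}.

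\begin{lem}\label{lem:rank}
Let $G$ be uniform and $H$ a closed normal subgroup with $G/H$ torsion-free.
\begin{itemize}
\item[(1)] If $H$ is solvable, then $\rank_{\Z_p[[G/H]]}N_H\ge\rank_\Lambda N$.
\item[(2)] Let $0\to\Lambda^k\to N\to M\to0$ be exact.
If $G/H\simeq\Z_p$ and $M/M[p^\infty]$ is finitely generated over $\Z_p[[H]]$, then $\rank_{\Z_p[[G/H]]}N_H\ge k$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By induction along the derived series of the Lie algebra of $H$, we may assume $H\simeq\Z_p^e$.
Let $I=\Ker(\Lambda\to\Z_p[[G/H]])$.
Then $\bigcap_jI^j=0$, and $I^j/I^{j+1}$ is a free right $\Lambda/I$-module because $\Z_p[[H]]$ is a power series ring.

Suppose that $r_1,\dots,r_t\in\Lambda^b$ satisfy a nontrivial relation $\sum\lambda_ir_i=0$.
Take the largest $j$ with all $\lambda_i\in I^j$, and expand the $\lambda_i$ in a basis of $I^j/I^{j+1}$.
This gives a nontrivial relation among the $r_i$ modulo $I$.
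So elements that are independent modulo $I$ are independent.
Applying this to the relations in a presentation of $N$ proves the claim.

(2) The module $H_1(H,M/M[p^\infty])$ is finitely generated over $\Z_p$, and $H_1(H,M[p^\infty])$ is killed by a power of $p$.
Hence $H_1(H,M)$ is $\Z_p[[G/H]]$-torsion, and $(\Lambda^k)_H\to N_H$ is injective.
\end{proof}

\begin{prop}\label{prop:vanish}
Let $G$ be uniform and suppose that {\rm(G)} holds with $M$ in place of $X$.
Let $W$ be a representation with $\Hom_\Lambda(M,W)=0$.
Then $\xi w=0$ for all $\xi\in E^1(M)$ and $w\in W$.
\end{prop}

\begin{proof}
Since $W$ is defined over a finite extension of $\Q_p$, it suffices to treat a $\Q_p$-representation $W$, say of dimension $k$.
Let $0\to\Lambda\to N\to M\to0$ represent $\xi$, and let $W_0^*$ be a $G$-stable lattice in the dual of $W$.
With the diagonal action we get an exact sequence
\[
0\to\Lambda^k\to N\otimes_{\Z_p}W_0^*\to M\otimes_{\Z_p}W_0^*\to0.
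\]
If $G$ is solvable, apply Lemma \ref{lem:rank}(1) with $H=G$.
Otherwise apply (2), and then (1) to the group $G/H$.
In both cases
\[
\dim\Hom_\Lambda(N,W)=\rank_{\Z_p}(N\otimes W_0^*)_G\ge k.
\]
The restriction $\Hom_\Lambda(N,W)\to\Hom_\Lambda(\Lambda,W)=W$ is injective by assumption, hence bijective.
So every map $\Lambda\to W$ extends to $N$, which is the assertion.
\end{proof}

\section{Artin representations}\label{sec:artin}

Throughout this section $G=\exp(L)$ is a nontrivial uniform group.

\begin{defn}
A set of irreducible Artin representations of $G$ is \emph{thin} if there are finitely many infinite closed normal subgroups $C_i$ such that each member of the set is trivial on some $C_i$.
\end{defn}

\subsection{Fixed vectors}

\begin{lem}\label{lem:fixed}
Let $g\in G\setminus\{1\}$ and $\varepsilon>0$.
The set of irreducible Artin representations $V$ with $\dim V^g\ge\varepsilon\dim V$ is thin.
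\end{lem}

\begin{proof}
Let $x=\log g$, and let $\fc$ be the $\Q_p$-span of $\Ad(G)x$, which is an ideal.
Set $L_0=L\cap\fc$ and $C_k=\exp(p^kL_0)$.
For a surjective linear map $\lambda:L_0\to\Z_p$, let $m_i(\lambda)$ be the Haar measure of
\[
\{h\in G:\lambda(\Ad(h)x)\in p^i\Z_p\}.
\]
The function $y\mapsto\lambda(\exp(\ad y)x)$ is a nonzero convergent power series on $L$, so its zero set has measure zero.
Hence $m_i(\lambda)$ decreases to $0$ as $i\to\infty$.
Each $m_i$ is locally constant on the compact set of all $\lambda$, so the convergence is uniform.

Given $V$, let $k$ be minimal such that $C_k$ acts trivially, and suppose $k\ge2$.
Set $j=\lceil k/2\rceil$ and $i=k-j$.
By the Campbell--Hausdorff formula, $y\mapsto\exp(p^jy)$ is a $G$-equivariant isomorphism of groups $L_0/p^iL_0\simeq C_j/C_k$.
By Clifford's theorem, the characters of this group occurring in $V$ form one $G$-orbit and have equal multiplicities.
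They have order $p^i$ by the minimality of $k$.
Write one of them as $y\mapsto\zeta^{\lambda(y)}$, with $\zeta$ of order $p^i$ and $\lambda$ surjective.
Then
\[
\dim V^g\le\dim V^{g^{p^j}}=m_i(\lambda)\dim V.
\]
So $k$ is bounded on the set in question, and all its members are trivial on one $C_k$.
\end{proof}

\subsection{Cohomology}

Let $D$ be a closed subgroup of $G$ with Lie algebra $\fd$.
For a representation $W$, Shapiro's lemma and Lazard's theorem \cite[V.2.4.10]{Laz65} give
\[
\Ext^i_\Lambda(\Z_p[[G/D]],W)=H^i(D,W)=H^i(\fd,W)^D.
\]
An element $g\in D$ acts on $\fd$ by $\exp(\ad\log g)$, hence trivially on $H^i(\fd,\Q_p)$.
For an Artin representation $V$ we therefore have
\begin{equation}\label{eq:Lazard}
H^i(D,V)=H^i(\fd,\Q_p)\otimes V^D,\qquad H^1(D,V)=\Hom(\fd/[\fd,\fd],V^D).
\end{equation}
In particular, $H^i(G,V)=0$ for all $i$ if $V$ is irreducible and nontrivial.

Let $\ol\fg$ be the largest nilpotent quotient of $\fg$.
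Let $\fU$ be its enveloping algebra and $\fm\subset\fU$ the augmentation ideal.
We let $\exp(y)\in G$ act on $\fU/\fm^j$ as left multiplication by $\exp(\ol y)$, and set
\[
V_j=V\otimes_{\Q_p}\fU/\fm^j.
\]
This is a successive extension of copies of $V$, and it maps onto $V_1=V$.

\begin{lem}\label{lem:deform}
If the image $\ol\fd$ of $\fd$ in $\ol\fg$ has dimension $\ge2$, then $H^1(D,V_j)\to H^1(D,V)$ is zero for $j\gg0$.
\end{lem}

\begin{proof}
As $\fd$ acts trivially on $V$, it suffices to show that $H^1(\fd,\fU/\fm^j)\to H^1(\fd,\Q_p)$ is zero.
Let $\mathfrak k=\Ker(\fd\to\ol\fd)$ and consider the exact sequence
\[
H^1(\ol\fd,\fU)\to H^1(\fd,\fU)\to\Hom_{\fd}(\mathfrak k,\fU).
\]
By the Poincar\'e--Birkhoff--Witt theorem, $\fU$ is free over the enveloping algebra of $\ol\fd$.
So its $\ol\fd$-cohomology is concentrated in degree $\dim\ol\fd\ge2$, and it has no nonzero finite-dimensional $\ol\fd$-submodule.
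Thus $H^1(\fd,\fU)=0$.

The Chevalley--Eilenberg complex $(C^\bullet,\partial)$ computing $H^\bullet(\fd,\fU)$ consists of finitely generated free right $\fU$-modules.
Since $\ol\fg$ is nilpotent, $\fm$ has a centralizing sequence of generators, and hence the Artin--Rees property \cite[Section 4.2]{MR01}.
So for $j\gg0$ we have $\partial C^1\cap C^2\fm^j\subset\partial(C^1\fm)$.
If $z\in C^1$ is a cocycle modulo $\fm^j$, there is thus $z'\in C^1\fm$ with $\partial(z-z')=0$.
Then $z-z'$ is a coboundary, so $z$ is a coboundary modulo $\fm$.
\end{proof}

\section{Galois modules describing class groups}\label{sec:modules}

We return to the extension $K_\infty/K$.
Let $\Omega$ be the maximal unramified abelian pro-$p$ extension of $K_\infty$, and set $\cG=\Gal(\Omega/K)$, so that $\cG/X=G$.
Let $\cI_v\subset\cD_v\subset\cG$ be inertia and decomposition groups lying over $I_v\subset D_v$; note that $\cI_v\simeq I_v$.
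For a closed subgroup $U\subset G$, let $K_U$ be its fixed field and $\cG_U\subset\cG$ its preimage.

\subsection{The construction}

Let $(\cH_v)$ be a nonempty finite family of closed subgroups of $\cG$, with images $H_v\subset G$.
Let $\cY$ be the kernel of the augmentation map $\cP=\bigoplus_v\Z_p[[\cG/\cH_v]]\to\Z_p$.
We call the coinvariant module $\cY_X$ the \emph{module attached to} $(\cH_v)$.

\begin{prop}[Kataoka]\label{prop:Kat}
For each closed normal subgroup $U\subset G$ there is an exact sequence
\[
0\to B_U\to(\cY_X)_U\to\bigoplus_v\Z_p[[G/UH_v]]\to\Z_p\to0,
\]
where $B_U$ is the largest abelian pro-$p$ quotient of $\cG_U$ in which all the groups $\cG_U\cap g\cH_vg^{-1}$, $g\in\cG$, have trivial image.
For open subgroups, the norm elements induce the transfer maps on the groups $B_U$.
\end{prop}

\begin{proof}
This is stated in \cite[Sections 3 and 4]{Kat26} for inertia and decomposition groups, and the proof given there is purely group-theoretic.
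For open $U$, take the $\cG_U$-homology of $0\to\cY\to\cP\to\Z_p\to0$.
By the double coset decomposition and Shapiro's lemma, the cokernel of $H_1(\cG_U,\cP)\to H_1(\cG_U,\Z_p)$ is $B_U$.
The long exact sequence is compatible with transfer.
For closed $U$, pass to the inverse limit.
\end{proof}

\subsection{An upper bound for $A^\vee$}

Assume $S\ne\emptyset$.
This follows from (G), since an open subgroup of $G$ then maps onto $\Z_p$.
For $T\subset S$, let $Y^T$ be the module attached to $(\cH_v)_{v\in S}$, where $\cH_v=\cD_v$ for $v\in T$ and $\cH_v=\cI_v$ otherwise.
Proposition \ref{prop:Kat} with $U=1$ gives
\begin{equation}\label{eq:XYZ}
0\to X^T\to Y^T\to Z^T\to0,\qquad Z^T=\Ker\Bigl(\bigoplus_{v\in S}\Z_p[[G/H_v]]\to\Z_p\Bigr).
\end{equation}
Here $X^T$ is the quotient of $X$ by the decomposition groups above $T$, so $\Ker(X\to X^T)$ is a quotient of $\bigoplus_{v\in T}\Z_p[[G/D_v]]$.
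We omit $T$ from the notation when it is empty.
These modules do not change if $K$ is replaced by a finite extension in $K_\infty$, and $S,T$ by the primes above them.

\begin{prop}\label{prop:upper}
The following hold.
\begin{itemize}
\item[(1)] $Y^T$ is finitely generated and torsion.
\item[(2)] Set $P_T=\bigoplus_{v\in T}\Z_p[[G/I_v]]$.
There is an exact sequence $P_T\to Y\to Y^T\to0$.
If $\dim D_v\ge2$ for all $v\in T$, then $Y\to Y^T$ splits modulo pseudo-null modules.
\item[(3)] We have $A^\vee=\fF(Y)\subset E^1(Y^T)$.
In particular, $A^\vee$ is finitely generated and torsion, and has no nonzero pseudo-null submodule.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $U$ be open, normal, pro-$p$ and torsion-free.
Then $\Omega/K_U$ is unramified outside $S$, so $B_U$ is the quotient of $A_{K_U}$ by the classes of the primes above $T$.
Nakayama's lemma shows that $Y^T$ is finitely generated.
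Moreover,
\begin{equation}\label{eq:rankY}
\rank_{\Z_p}(Y^T)_U=\sum_{v\in S}[G:UH_v]-1.
\end{equation}
This is $o([G:U])$ because each $H_v$ is infinite, so $Y^T$ is torsion by \eqref{eq:Harris}.

(2) Let $\phi_v\in\cD_v$ be a Frobenius element.
Right multiplication by $\phi_v-1$ on $\Z_p[[\cG/\cI_v]]$ has cokernel $\Z_p[[\cG/\cD_v]]$, and its image has augmentation zero.
Taking $X$-coinvariants gives the sequence.
The composite of $P_T\to Y$ with the projection $Y\to P_T$ has cokernel $\bigoplus_{v\in T}\Z_p[[G/D_v]]$.
If this is pseudo-null, the composite is an automorphism modulo pseudo-null modules, by finiteness of length.

(3) For $U$ as in (1) we have $(Y_U)_\fin=A_{K_U}$, so $A^\vee=\fF(Y)$.
Now apply Lemma \ref{lem:upper} and (2).
\end{proof}

That $X$ is torsion goes back to Harris \cite{Har00}.
The absence of pseudo-null submodules in (3) is the property asked for in \cite[Question 4.16]{Ven03}.

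\section{Coinvariants of the Iwasawa module}\label{sec:control}

The comparison of $p$-adic and archimedean logarithms below follows the usual deduction of Leopoldt's conjecture from (Log).
The new point is that, outside a thin set of representations, the global units far outnumber the local conditions.
We fix embeddings $\Qb\subset\Qb_p$ and $\Qb\subset\C$, and write $c$ for the resulting complex conjugation.

\begin{proof}[Proof of Theorem \ref{thm:control}]
Set $n=[K:\Q]$, and choose $g_v\in I_v\setminus\{1\}$ for each $p$-adic $v\in S$.
The products of an even number of complex conjugations are dense in $\Gal(\Qb/\Q^\cm)$.
Since $K_\infty\not\subset K\Q^\cm$, some such product $c_1\cdots c_{2m}$ lies in $\Gal(\Qb/K)$ and has image $g_0\ne1$ in $G$.

Let $V$ be a nontrivial irreducible constituent of $X_U\otimes\Qb_p$, and set $f=\max_v\dim V^{g_v}$.
We will prove
\begin{equation}\label{eq:goal}
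\dim V\le\dim V^{g_0}+2mn^2f.
\end{equation}
By Lemma \ref{lem:fixed}, the $V$ satisfying \eqref{eq:goal} form a thin set, which is the first assertion.
The second follows, because for simple $\fg$ every infinite closed normal subgroup is open.

\emph{Step 1: class field theory.}
Set $F=K_U$.
The sequence $H_2(U,\Z_p)\to X_U\to\cG_U^{\rm ab}$ is exact and $H^2(G,V)=0$.
So there is a nonzero $G$-equivariant continuous homomorphism $\varphi:\cG_U^{\rm ab}\to V$.
Through the reciprocity map, its restriction to $\prod_{w\mid p}\mathcal O_{F_w}^\times$ has the form
\[
u\mapsto\sum_{\tau:F\to\Qb}\log_p(\tau u)\,a_\tau
\]
with unique $a_\tau\in V$.
The function $a=(a_\tau)$ has the following properties.
\begin{itemize}
\item[(i)] $a_{\tau g^{-1}}=ga_\tau$ for $g\in G$.
\item[(ii)] Let $I\subset G$ be the inertia group of a prime above the one induced by $\tau$.
Then $a_\tau\in V^I$, and $a_\tau=0$ if $I=1$.
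Indeed, the restriction of $\varphi$ to the inertia group belongs to $H^1(I\cap U,V)^I=H^1(I,V)$, so it takes values in $V^I$ by \eqref{eq:Lazard}.
\item[(iii)] $a\ne0$, and $\sum_\tau\log_p(\tau u)a_\tau=0$ for all $u\in\mathcal O_F^\times$.
This holds because $\varphi$ is unramified outside $p$ and the class number of $F$ is finite.
\end{itemize}

\emph{Step 2: specialization.}
Choose a model of $V$ over $\Qb$.
Let $\cW$ be the $\Qb$-space of functions with values in this model that satisfy (i).
With the $\Qb$-linear action $(\sigma a)_\tau=a_{\sigma^{-1}\tau}$, it is the representation of $\Gal(\Qb/\Q)$ induced from $V$.
Let $\cW_0\subset\cW$ be the subspace defined by (ii).
Then $\dim\cW_0\le nf$.

Let $F'$ be the Galois closure of $F/\Q$, and let $\epsilon_1,\dots,\epsilon_r$ be fundamental units of $F'$.
For a field $\Bbbk\supset\Qb$ and a homomorphism $\lambda:\mathcal O_{F'}^\times\to\Bbbk$, consider
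\[
\rho_\lambda:\cW_0\otimes\Bbbk\to\Hom(\mathcal O_F^\times,V_\Bbbk),\qquad
a\mapsto\Bigl(u\mapsto\sum_\tau\lambda(\tau u)a_\tau\Bigr).
\]
The entries of its matrix are linear forms in $\lambda(\epsilon_1),\dots,\lambda(\epsilon_r)$ with coefficients in $\Qb$.
By (iii), $\rho_{\log_p}$ is not injective.
The numbers $\log_p\epsilon_i$ are linearly independent over $\Q$, hence algebraically independent by (Log).
So the minors of size $\dim\cW_0$ vanish identically, and no $\rho_\lambda$ is injective.

For $x=\sum x_\sigma\sigma\in\C[\Gal(F'/\Q)]$, take $\lambda(u)=\sum x_\sigma\log|\sigma u|$.
Then
\[
\rho_\lambda(a)(u)=\sum_\tau\log|\tau u|\,(xa)_\tau.
\]
By Dirichlet's unit theorem, this vanishes for all $u$ only if $(1+c)xa$ is a constant function.
A constant function satisfying (i) is zero, as $V^G=0$.
Hence there is no $x$ for which $(1+c)x$ is injective on $\cW_0\otimes\C$.

\emph{Step 3: counting dimensions.}
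Decompose $\cW\otimes\C$ into irreducible representations.
Each summand contains $V$ upon restriction to $\Gal(\Qb/K)$, so there are at most $n$ summands.
For each isomorphism class $W$ that occurs, let $W_0\subset W$ be the sum of the projections of $\cW_0\otimes\C$ to the summands isomorphic to $W$.
Then $\dim W_0\le n^2f$.

Suppose that $\dim W^{c}\ge n^2f$ for every $W$.
By Wedderburn's theorem, we can choose $x$ acting on each $W$ as an automorphism that sends $W_0$ into $W^c$.
Then $(1+c)x=2x$ is injective on $\cW_0\otimes\C$, contradicting Step 2.
So $\dim W^c<n^2f$ for some $W$.

The element $c_1\cdots c_{2m}$ is the identity on the intersection of the $(-1)$-eigenspaces of the $c_i$ in $W$.
This intersection has codimension at most $2m\dim W^c$.
Intersecting it with $V\subset W$ gives \eqref{eq:goal}.
\end{proof}

\section{Duality of ideal class groups}\label{sec:dual}

We keep the hypotheses of Theorem \ref{thm:main} and set
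\[
T=\{v\in S:\dim D_v\ge2\},\qquad Q=E^1(Y^T)/A^\vee.
\]
If $v\in S$ is not $p$-adic, then Frobenius acts on the one-dimensional Lie algebra of $I_v$ as multiplication by the norm of $v$.
So that Lie algebra equals $[\fd_v,\fd_v]$, and $v\in T$.
Hence $S\setminus T$ is the set of primes satisfying (a).

\subsection{Vanishing outside a thin set}

The hypotheses are preserved when $G$ is replaced by an open normal subgroup, and the module $Q$ does not change.
In this subsection we make such a replacement, so that $G$ is uniform.

\begin{prop}\label{prop:thin}
For all irreducible Artin representations $V$ outside a thin set, the image of $\xi w$ in $\Ext^1_\Lambda(Y,V)$ is zero for all $\xi\in E^1(Y^T)$ and $w\in V$.
\end{prop}

\begin{proof}
Let $H_v$ be as in the definition of $Y^T$.
If $v$ satisfies (a) or (b), then $H_v$ contains an infinite closed normal subgroup $C_v$ of $G$.
Discarding a thin set, we assume that $V$ is nontrivial, and nontrivial on each $C_v$.
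Then $V^{H_v}\subset V^{C_v}=0$ for these $v$.

Since $H^i(G,V_j)=0$ for all $i$, the natural map $\Ext^1_\Lambda(Z^T,V_j)\to\Ext^1_\Lambda(Z,V)$ is identified with
\[
\theta_j:\bigoplus_{v\in S}H^1(H_v,V_j)\to\bigoplus_{v\in S}H^1(I_v,V).
\]
Its $v$-component factors through $H^1(H_v,V)$.
By \eqref{eq:Lazard}, this component is zero for all $j$ if $v$ satisfies (a) or (b), and also if $v\nmid p$.
If $v$ satisfies (c), it is zero for $j\gg0$ by Lemma \ref{lem:deform}.
Fix $j$ with $\theta_j=0$.

We claim that $\Hom_\Lambda(X^T,V)=0$ outside a thin set.
First suppose that we are in case (1) of the theorem, so that $\theta_1=0$.
Every homomorphism $Y\to V$ kills $X$, because $X$ has finite image in each $Y_U$.
By \eqref{eq:XYZ} we obtain injections
\[
\Hom_\Lambda(X^T,V)\hookrightarrow\Hom_\Lambda(X,V)\hookrightarrow\Ext^1_\Lambda(Z,V).
\]
Their composite factors through $\theta_1$, so the claim holds.

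Otherwise (Log) holds and some prime satisfies (c).
Then $\dim\ol\fg\ge2$, so $\dim\fg/[\fg,\fg]\ge2$ and $G$ maps onto $\Z_p^2$.
The field $\Q^\cm$ has degree two over its maximal totally real subfield.
If we had $K_\infty\subset K\Q^\cm$, some totally real number field would therefore have a $\Z_p^2$-extension, contrary to Leopoldt's conjecture, which follows from (Log).
So Theorem \ref{thm:control} applies and gives the claim.

Now let $V$ satisfy the claim, so that $\Hom_\Lambda(X^T,V_j)=0$ as well.
Lift $w$ to $\wt w\in V_j$.
By Proposition \ref{prop:vanish} for $M=X^T$, the class $\xi\wt w\in\Ext^1_\Lambda(Y^T,V_j)$ restricts to zero on $X^T$.
Hence it comes from $\Ext^1_\Lambda(Z^T,V_j)$.
Its image in $\Ext^1_\Lambda(Y,V)$ is then zero because $\theta_j=0$.
\end{proof}

\begin{cor}\label{cor:thin}
There are closed normal subgroups $C_1,\dots,C_s\simeq\Z_p$, each commensurable with $D_v$ for some $v\in S\setminus T$, such that $Q\to\bigoplus_iQ_{C_i}$ has pseudo-null kernel.
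\end{cor}

\begin{proof}
Let $C_i$ be the normal subgroups describing the thin set.
By Lemma \ref{lem:F} and Proposition \ref{prop:thin}, the map $\xi\mapsto(w\mapsto\xi w)$ embeds $Q$ in the product of the spaces $\Hom(V,\Ext^1_\Lambda(Y,V))$ over $V$ in this set.
The map is $\Lambda$-linear, where $\Lambda$ acts through the source $V$.
Hence $Q\to\bigoplus_iQ_{C_i}$ is injective.

If $\dim C_i\ge2$, then $Q_{C_i}$ is pseudo-null.
Suppose that $C_i\simeq\Z_p$ is not commensurable with any $D_v$, $v\in S\setminus T$.
Then every $H_v$ has infinite image in $G/C_i$.
By \eqref{eq:rankY} for $U\supset C_i$, and \eqref{eq:Harris} for $G/C_i$, the module $(Y^T)_{C_i}$ is torsion over $\Z_p[[G/C_i]]$.
So $Q_{C_i}$ is pseudo-null by Lemma \ref{lem:dimone}.
It remains to discard the $C_i$ of these two kinds.
\end{proof}

\subsection{The proofs of the main results}

From now on $G$ is again the original group.

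\begin{proof}[Proof of Theorem \ref{thm:main}]
Both modules are finitely generated and torsion by Proposition \ref{prop:upper}.
By the choice of $T$, the surjection $X\to X^T$ has pseudo-null kernel.

First suppose that no prime satisfies (a), so that $T=S$.
Then $Q$ is pseudo-null by Corollary \ref{cor:thin}, and $Z^T$ is pseudo-null too.
Therefore
\[
A^\vee\hookrightarrow E^1(Y^T)\to E^1(X^T)\to E^1(X)
\]
is a pseudo-isomorphism.
It is injective by Proposition \ref{prop:upper}(3).

In general, Corollary \ref{cor:thin} remains true if we shrink the $C_i$ or add further ones.
By (a), we may thus assume that they have generators $\gamma_i$ in a central subgroup $\Delta\simeq\Z_p^e$ of $G$, and that $I_v$ contains some $\gamma_i$ for each $v\in S\setminus T$.
Let $h$ be the least common multiple of the $\gamma_i-1$ in the regular local ring $\Z_p[[\Delta]]$.

For the rest of the proof we work modulo pseudo-null modules.
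For every finitely generated module $M$ we have
\begin{equation}\label{eq:h}
M[h]=\sum_iM[\gamma_i-1],\qquad hM=\bigcap_i(\gamma_i-1)M.
\end{equation}
Indeed, in both cases the quotient of the larger side by the smaller is killed by all the elements $h/(\gamma_i-1)$.
These have no common factor.
So the ideal they generate is the unit ideal or contains a regular sequence of length two, which remains regular in $\Lambda$ by flatness.

By \eqref{eq:h} and Corollary \ref{cor:thin}, $h$ kills $Q$.
By the exactness of $E^1$, this gives
\[
A^\vee\supset hE^1(Y^T)=E^1(Y^T/Y^T[h]).
\]
For the reverse inclusion, apply Lemma \ref{lem:upper} to
\[
J=\Ker(Y\to Y^T)+\sum_iY[\gamma_i-1].
\]
Since $Y\to Y^T$ splits by Proposition \ref{prop:upper}(2), we have $Y/J=Y^T/Y^T[h]$ by \eqref{eq:h}.
Consequently
\[
A^\vee=E^1(Y^T/Y^T[h])\simeq E^1(hY^T).
\]

It remains to show that $hY^T=X^T$.
The element $h$ kills $\Z_p[[G/I_v]]$ for $v\in S\setminus T$, and the other summands in \eqref{eq:XYZ} are pseudo-null.
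Hence $hY^T\subset X^T$.
Conversely, $X^T$ has finite image in $(Y^T)_U$ for every open normal $U$, so it is killed by every homomorphism $Y^T\to\Z_p[[G/C_i]]$.
Its image in $(Y^T)_{C_i}$ is thus torsion over $\Z_p[[G/C_i]]$, hence pseudo-null over $\Lambda$.
By \eqref{eq:h}, we get $X^T\subset hY^T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:main}, $X$ is pseudo-null if and only if $A^\vee$ is.
By Proposition \ref{prop:upper}(3), this happens only if $A^\vee=0$.
\end{proof}

\begin{rem}
Suppose that every $v\in S$ is $p$-adic and satisfies (b) or (c), as in the nilpotent case under Venjakob's hypothesis.
Then the maps $H^1(D_v,V_j)\to H^1(D_v,V)$ in the proof of Proposition \ref{prop:thin} are already zero.
So $Y$ may be replaced by $Y^S$, and Theorem \ref{thm:main} also holds for the $S$-class groups and $X^S$.
\end{rem}

\section{Logarithmic class groups}\label{sec:log}

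In this section $K_\infty\supset K^\cyc$ and $H=\Gal(K_\infty/K^\cyc)$.
The set $S$ then contains the $p$-adic primes.
Over a field containing $K^\cyc$, a prime not above $p$ splits in every pro-$p$ extension in which it is unramified, so $X^S=X'$.

We apply the construction to the groups $\cD_v\cap\cG_H$ for $v\in S$.
Let $\wt Y$ be the attached module, and set
\[
\wt P=\bigoplus_{v\in S}\Z_p[[G/(D_v\cap H)]],\qquad P=\bigoplus_{v\in S}\Z_p[[G/D_v]].
\]

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $U$ be an open normal uniform subgroup.
Set $F=K_U$, $H'=H\cap U$ and $\Gamma=U/H'\simeq\Z_p$.
For $\wt Y$, the group $B_U$ of Proposition \ref{prop:Kat} is $\Gal(F^{\rm lc}/F)$.
So $\wt Y$ is finitely generated, $(\wt Y_U)_\fin=\wt A_F$, and $\wt A^\vee=\fF(\wt Y)$.
For both $\wt Y$ and $Y^S$, the group $B_{H'}$ is the split Iwasawa module of $F^\cyc$.
Its $\Gamma$-coinvariants form the finite group $\wt A_F$.
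Hence it is $\Z_p[[\Gamma]]$-torsion and has finite $\Gamma$-invariants.

The maps $\wt Y\to\wt P$ and $Y^S\to P$ both have kernel $X'$ and cokernel $\Z_p$, so $\wt Y=Y^S\times_P\wt P$.
Since $D_v/(D_v\cap H)\simeq\Z_p$, the kernel of $\wt P\to P$ is isomorphic to $\wt P$.
We obtain an exact sequence
\[
0\to\wt P\to\wt Y\to Y^S\to0.
\]
As $\fF(\wt P)=0$, the module $\fF(\wt Y)$ lies in the image of $E^1(Y^S)\to E^1(\wt Y)$.

We show that it is the whole image.
Take an extension $0\to\Lambda\to N\to Y^S\to0$, and let $\wt N$ be its pull-back to $\wt Y$.
Over $\Z_p[[\Gamma]]$, the module $\Lambda_{H'}$ is free of rank $[G:U]$, and $(Y^S)_{H'}$ is torsion.
By Lemma \ref{lem:rank} for the group $U$, the rank of $N_{H'}$ is at least $[G:U]$.
(For part (2) of the lemma, note that $P$ is finitely generated over $\Z_p[[H]]$.)
So $\Lambda_{H'}\to N_{H'}$ is injective, and therefore
\[
0\to\Lambda_{H'}\to\wt N_{H'}\to\wt Y_{H'}\to0
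\]
is exact.
Since $\wt P_{H'}$ is free over $\Z_p[[\Gamma]]$, the group $(\wt Y_{H'})^\Gamma=(B_{H'})^\Gamma$ is finite.
Taking $\Gamma$-coinvariants, we see that $\Z_p[G/U]\to\wt N_U$ is injective.
After tensoring with $\Q_p$ this map has a $G$-equivariant retraction, so the class of $\wt N$ dies in $\Ext^1_\Lambda(\wt Y,\Q_p[G/U])$.
As $U$ is arbitrarily small, the class lies in $\fF(\wt Y)$ by Lemma \ref{lem:F}.

Now consider the restriction map $\wt A^\vee=\fF(\wt Y)\to E^1(X')$.
By what we have shown and \eqref{eq:XYZ}, its cokernel embeds in the pseudo-null module $E^2(Z^S)$, and its kernel is the image of $E^1(Z^S)$ in $E^1(\wt Y)$.
The map $E^1(P)\to E^1(\wt P)$ is zero, because $D_v$ and $D_v\cap H$ cannot both have dimension one.
So the kernel is a subquotient of $E^2(\Z_p)$, which is pseudo-null and vanishes for $d\ne2$.
The last assertion follows, since the torsion module $X'$ is pseudo-null exactly when $E^1(X')=0$.
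\end{proof}

\section{A non-central decomposition group of dimension one}\label{sec:eg}

We prove Proposition \ref{prop:eg}; let $p=3$.
As in the work of Hachimori--Sharifi \cite{HS05}, Kida's formula supplies an Iwasawa module that is not pseudo-null.

\subsection{The extension}

The primes $7$ and $31$ are inert in $\Q^\cyc$.
Let $\mathfrak X$ be the Galois group of the maximal abelian pro-$3$ extension of $\Q^\cyc$ unramified outside $\{3,7,31\}$.
By \cite[(11.3.5)]{NSW08}, it is the direct sum of the inertia groups at $7$ and $31$, each isomorphic to $\Z_3$.
The group $\Gal(\Q^\cyc/\Q)$ acts on it by the pro-$3$ part $\kappa$ of the cyclotomic character.

The maximal pro-$3$ Galois group of $\Q_3$ has two generators.
So a decomposition group at $3$ over $\Q$ is generated by an inertia element $\gamma$ lifting a generator of $\Gal(\Q^\cyc/\Q)$ and by one element $\delta\in\mathfrak X$.
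Both components of $\delta$ are generators, since $3$ is not a cube modulo $7$ or $31$.

Let $F_\infty$ be the fixed field of $\delta$.
It is totally real, and
\[
G_0=\Gal(F_\infty/\Q)=H\rtimes\Gamma,\qquad H=\mathfrak X/\langle\delta\rangle\simeq\Z_3,\quad\Gamma=\langle\gamma\rangle.
\]
The primes $7$ and $31$ are totally ramified in $F_\infty/\Q^\cyc$, and the decomposition group at $3$ is $\Gamma$.

Let $k=\Q(\sqrt{-11})$, in which $3$ and $31$ split and $7$ is inert.
Its class number is one, and $(1+\sqrt{-11})/2$ generates a prime above $3$.
Modulo the square of the other prime above $3$, this element is congruent to $7$, and $7^2\not\equiv1\bmod9$.
By Gold's criterion \cite{Gol74}, the $\lambda$-invariant of $k^\cyc$ is $1$.
So the unramified Iwasawa module of $k^\cyc$ is $\Z_3$ with trivial $\Gamma$-action, corresponding to the $\Z_3^2$-extension of $k$.
Its split quotient is finite.

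We take $K=\Q$ and $K_\infty=kF_\infty$, so that $S=\{3,7,31\}$.

\subsection{Proof of Proposition \ref{prop:eg}}

We use minus parts for complex conjugation and set $R=\Z_3[[H]]$.
Let $M_1=(Y^S)^-$, and let $M_2$ be the minus part of the module attached to the single subgroup $\cD_{31}$.
Proposition \ref{prop:Kat} gives the following.
\begin{itemize}
\item Up to a finite group, $(M_1)_H$ is $\Z_3^2$ with trivial $\Gamma$-action.
\item There is an exact sequence $0\to X^-\to M_2\to\Z_3\to0$, so $M_2\sim X^-$.
\item $(M_2)_H$ is an extension of the trivial $\Gamma$-module $\Z_3$ by itself.
Indeed, $\Omega/k^\cyc$ is unramified at $3$, and the inertia group at the inert prime $7$ has no minus part.
So $B_H^-$ is the unramified Iwasawa module of $k^\cyc$.
\item $(M_2)_{G_0}$ has rank one.
Indeed, $B_{G_0}^-$ is finite: a prime $(\beta)$ of $k$ above $31$ does not split completely in the anticyclotomic $\Z_3$-extension, since $\log_3(\beta/\ol\beta)\ne0$.
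\end{itemize}

By Kida's formula \cite{Kid80}, the fixed field of $H^{3^n}$ in $K_\infty$ has $\lambda^-=3^n+(3^n-1)$.
The module $X^-$ maps onto the minus Iwasawa module of that field for every $n$, so $\rank_RX^-\ge2$.
As $M_2$ is generated by two elements over $R$, it is free of rank two.

Embed $R$ in $\Q_3[[t]]$ by sending a generator of $H$ to $e^t$, so that $\gamma t=\kappa(\gamma)t$.
Set $\widehat M_i=\Q_3[[t]]\otimes_RM_i$.
On $t^j\widehat M_i/t^{j+1}\widehat M_i$ the only possible eigenvalue of $\gamma$ is $\kappa(\gamma)^j$.
Hence $\gamma-1$ is bijective on $t\widehat M_1$, and $\widehat M_1$ is generated by $\Gamma$-invariant elements.
For the same reason, the $\Gamma$-invariants of $\widehat M_2[1/t]$ lie in $\widehat M_2$ and embed in $(\widehat M_2/t\widehat M_2)^\Gamma$, which has dimension one.
So the two-dimensional $\Q_3((t))$-space $\widehat M_2[1/t]$ is not a $\Gamma$-equivariant quotient of $\widehat M_1[1/t]$.

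Suppose that $A^\vee\sim E^1(X)$.
Proposition \ref{prop:upper}(3) gives $(A^\vee)^-\subset E^1(M_1)$.
By duality, $M_2$ is then a quotient of $M_1$ modulo pseudo-null modules.
A pseudo-null module that is finitely generated over $R$ is $R$-torsion (see \cite[Section 3]{HS05}).
Tensoring with $\Q_3((t))$ therefore contradicts the previous paragraph.
\qed

\end{document}
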